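\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Non-free curves and the Iitaka fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex Fano variety and let $B$ be a smooth projective curve.  Lehmann, Riedl, and Tanimoto classified the non-free components of $\mathrm{Mor}(B,X)$ of large degree in terms of the Fujita invariant.  We give a short proof of their theorem which avoids slope stability, Grauert--M\"ulich theorems, and foliations.  It consists of one dimension count, one count of zeros on $B$, and the effective Iitaka fibration theorem of Hacon and Xu.  The resulting constants are linear in the genus of $B$.
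\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth Fano variety of dimension $n$ and let $B$ be a smooth projective curve of genus $g$, both over $\mathbb{C}$.  A map $s: B \to X$ is free when $s^{*}T_{X}$ is generated by its sections and has vanishing first cohomology.  At a free map the scheme $\Mor(B,X)$ is smooth of the expected dimension, so the components which call for an explanation are the ones containing no free map.  Controlling them is one of the geometric ingredients in Batyrev's heuristic for Manin's Conjecture over global function fields (see \cite{LT19}).

Lehmann, Riedl, and Tanimoto described the non-free components of large degree, first for sections of Fano fibrations (\cite{LRT26}) and then for $\Mor(B,X)$ (\cite{LRT25}); see \cite[Theorem 6.11]{JLR26} for a recent application.  The heart of their argument is the construction of a fibration on a cover of $X$.  After flattening the family, a Grauert--M\"ulich theorem for curves of arbitrary genus compares the Harder--Narasimhan filtration of the tangent bundle with that of its restriction to a general curve.  One term of the filtration is a foliation, which is algebraic by \cite{CP19}.  Its leaves are then analyzed using the spectrum theorem for Fujita invariants (\cite{DC17}, \cite{HL20}) and a criterion for adjoint rigidity from \cite{LRT26}.

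In this paper we prove the main theorem of \cite{LRT25} without these steps.  The point is that the fibration need not be built from the curves.  The Iitaka fibration of the adjoint divisor has the required fibers by definition, and a count of zeros shows that the images of the curves in its base depend on boundedly many parameters.

\subsection{Geometric Manin's Conjecture}

According to Geometric Manin's Conjecture, badly behaved families of curves on $X$ should come from maps $Y \to X$ which do not decrease the following invariant.

\begin{definition}
The Fujita invariant $a(Z,P)$ of a big and nef divisor $P$ on a smooth projective variety $Z$ is the least real number $t$ for which $K_{Z}+tP$ is pseudo-effective.  For singular $Z$ it is computed on any resolution.
\end{definition}

Throughout, $L$ denotes $-K_{X}$ as well as its pullback to any variety mapping to $X$.  Thus $a(X,L)=1$.

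\subsection{Main results}

Suppose $\phi: Y \to T$ is a surjective morphism of projective varieties with irreducible general fiber.  If the image of a map $B \to T$ passes through a general point, then exactly one component of $B \times_{T} Y$ dominates $B$.  Following \cite{LRT25} we call it the main component.  When $\phi$ is only a rational map, we first pass to a birational model of $Y$ which resolves it.

\begin{theorem}[{cf.~\cite[Theorem 1.2]{LRT25}}] \label{theo:main}
There are constants $\xi = \xi(n,g)$ and $\Gamma = \Gamma(n,g)$, linear in $g$ for fixed $n$, with the following property.  Let $M$ be an irreducible component of $\Mor(B,X)$ whose maps have anticanonical degree at least $\xi$, and let $ev: \mathcal{U}^{\nu} \to X$ be the evaluation map of its normalized universal family.
\begin{enumerate}
\item If $ev$ is not dominant, then the closure $Y$ of its image has $a(Y,L) \geq 1$.
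\item Suppose $ev$ is dominant and a general map in $M$ is birational onto its image.  Extend $ev$ to a normal projective compactification of $\mathcal{U}^{\nu}$ and let $Y \to X$ be the finite part of the Stein factorization.  Then $a(Y,L)=1$.  Moreover there is a dominant rational map $\phi: Y \dashrightarrow T$ with irreducible general fiber such that, writing $F$ for a resolution of the closure of a general fiber:
\begin{enumerate}
\item $a(F,L)=1$.
\item $\kappa(F,K_{F}+L)=0$.
\item If $s': B \to Y$ is the lift of a general map in $M$ and $W$ is the main component of $B \times_{T} Y$, then the deformations of $(\mathrm{id},s'): B \to W$ fill out a locus of codimension at most $\Gamma$ in $M$.
\end{enumerate}
\item Suppose $ev$ is dominant and a general map in $M$ is not birational onto its image.  Then this image is a rational curve of anticanonical degree $2$.  There is an irreducible open subset $N$ of the locus of such curves in $\Hilb(X)$ such that $ev$ factors rationally through a projective model $\mathcal{V} \to X$ of the universal family over $N$.  The map $\mathcal{V} \to X$ is generically finite and $a(\mathcal{V},L)=1$.
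\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{LRT25} the maps in $M$ are assumed to be non-free, and the constants produced there grow at least quadratically in $g$.  Also, $N$ is described there as an open locus of the Hilbert scheme.  Our $N$ is open in $\Hilb(X)$ when the conics are smooth.  In general openness must be understood inside the locus of rational curves; see Example \ref{exam:nodal}.
\end{remark}

In (2) we will take $\phi$ to be the Iitaka fibration of $K_{Y}+L$ on a resolution of $Y$.  This map may be constant, as the statement of \cite[Theorem 1.2]{LRT25} allows.  However, the proof in \cite{LRT25} uses non-freeness to produce a non-constant map.  Our method recovers this refinement as well.

\begin{theorem} \label{theo:nonconstant}
In Theorem \ref{theo:main}.(2), assume that the maps in $M$ are not free.  After replacing $\xi$ and $\Gamma$ by larger constants depending only on $n$ and $g$ (not necessarily linearly), one can choose $\phi$ so that $\dim T \geq 1$.
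\end{theorem}

Both theorems are consequences of a dimension count (Proposition \ref{prop:dimension}) and the following statement.

\begin{theorem} \label{theo:key}
Given positive integers $r$ and $b$ there is a positive integer $m=m(r,b)$ with the following property.  Let $Z$ be a smooth projective variety of dimension at most $r$ and let $P$ be a big Cartier divisor on $Z$ such that $|bP|$ is basepoint free and $\kappa(K_{Z}+P) \geq 0$.  Let $\phi$ be the Iitaka fibration of $K_{Z}+P$.  Suppose $\{s_{t}: B \to Z\}_{t \in S}$ is a dominant family and $c$ is an integer such that
\begin{equation*}
\deg s_{t}^{*}(K_{Z}+P) \leq c.
\end{equation*}
Then a general $t \in S$ lies on a subvariety $S_{t} \subset S$ of codimension at most $r(2mc+1)$ such that $\phi \circ s_{u} = \phi \circ s_{t}$ for every $u \in S_{t}$.
\end{theorem}

As in \cite{LRT25}, the uniformity of the constants comes from the Minimal Model Program.  Here it enters through a theorem of Hacon and Xu on linear series (Theorem \ref{theo:hx}), which makes no reference to curves and predates the solution of the BAB conjecture.  We also use effective basepoint freeness and invariance of plurigenera, as does \cite{LRT25}.

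No result of \cite{LRT25} or \cite{LRT26} is used, but several ideas come from these papers and their predecessors.  Bounding the degree of the adjoint divisor by comparing two dimension estimates is the method of \cite{LT19} and \cite[Theorem 5.1]{LRT25}.  Without its last term Proposition \ref{prop:dimension} is \cite[Proposition 2.5]{LRT25}; the extra term replaces the separate analysis of multiple covers.  The closest relative of Theorem \ref{theo:key} is the adjoint rigidity criterion of \cite{LRT26} (see \cite[Theorem 7.2]{LRT25}), and as far as we know the idea of playing an effective Iitaka fibration against curves through many points originates there.  Lemma \ref{lemm:rigid} is a variant of the generic finiteness of families of adjoint rigid subvarieties proved in \cite[Section 4]{LT17}.  We do not revisit the boundedness result \cite[Theorem 1.4]{LRT25}.

\section{Background}

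We work over $\mathbb{C}$, and varieties are reduced and irreducible.

\subsection{Vector bundles on curves}

\begin{lemma} \label{lemm:ggg}
Let $\mathcal{E}$ be a vector bundle on a smooth projective curve $C$ whose sections span its general fiber.  Then $\deg \mathcal{E} \geq 0$ and $h^{0}(\mathcal{E}) \leq \deg \mathcal{E} + \rk \mathcal{E}$.  Furthermore $H^{1}(\mathcal{E}(D))=0$ whenever $\deg D \geq 2g(C)-1$.
\end{lemma}

\begin{proof}
General sections give an injection $\OO_{C}^{\oplus \rk \mathcal{E}} \to \mathcal{E}$ whose cokernel is torsion of length $\deg \mathcal{E}$.  The claims follow by taking cohomology.
\end{proof}

\subsection{Morphism spaces}

By \cite[II.1.7]{Kol96}, a component $M \subset \Mor(B,X)$ whose maps have anticanonical degree $d$ satisfies
\begin{equation} \label{eq:lower}
\dim M \geq d + n(1-g).
\end{equation}

By a dominant family on a projective variety $Z$ we mean a dominant morphism $S \times B \to Z$, where $S$ is a smooth variety and the maps $s_{t}: B \to Z$ for $t \in S$ are non-constant and pairwise distinct.  We will shrink $S$ without comment.  The indeterminacy locus of a rational map from $S \times B$ to a projective variety has codimension at least $2$, so it does not dominate $S$ and disappears after shrinking.  In particular, dominant families lift to birational models and can be composed with rational maps.

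\subsection{Hilbert schemes} \label{sect:hilb}

Let $\mathcal{Z} \to S$ be a smooth projective morphism of smooth varieties with connected fibers, and let $q: \mathcal{Z} \to Y$ be a morphism to a smooth projective variety.  After shrinking $S$, the reduced images $Y_{t}=q(\mathcal{Z}_{t})$ form a flat family and define a map $\rho: S \to \Hilb(Y)$.  For general $t$, the dimension of $\rho(S)$ is the rank of
\begin{equation*}
d\rho_{t}: T_{t}S \to \Hom(\mathcal{I}_{Y_{t}},\OO_{Y_{t}}).
\end{equation*}
Since $Y_{t}$ is integral, $d\rho_{t}(v)$ is determined by the normal vector field it defines on a dense open subset of $Y_{t}$.  For general $x \in \mathcal{Z}_{t}$, the value of this field at $q(x)$ is the class of $dq(\widetilde{v})$, where $\widetilde{v} \in T_{x}\mathcal{Z}$ is any lift of $v$.

\subsection{Fujita invariant and Iitaka fibration} \label{sect:iitaka}

Let $P$ be a big and semiample Cartier divisor on a smooth projective variety $Z$.  Then $a(Z,P) \leq 1$ exactly when $K_{Z}+P$ is pseudo-effective, and $a(Z,P)<1$ exactly when $K_{Z}+P$ is big.

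Assume $\kappa(K_{Z}+P) \geq 0$.  Passing to a higher smooth model of $Z$ and pulling back $P$ does not change the sections of the multiples of $K_{Z}+P$, so we may arrange that the Iitaka fibration is a morphism.  Its general fiber $F$ is then smooth and connected, and
\begin{equation} \label{eq:fibers}
\kappa(F,K_{F}+P)=0, \qquad \text{and hence} \quad a(F,P)=1 \ \text{ if } \dim F>0.
\end{equation}
For very general fibers this is Iitaka's theorem (\cite[Theorem 2.1.33]{Laz04}).  It extends to general fibers because, for $P$ semiample, the numbers $h^{0}(F,j(K_{F}+P))$ with $j \geq 1$ are constant in smooth projective families (\cite[Theorem 1]{Pau07}).

\begin{theorem}[{\cite[Theorem 1.4]{HX15}}] \label{theo:hx}
Fix a positive integer $r$ and a set $I \subset [0,1] \cap \mathbb{Q}$ satisfying the descending chain condition.  There is a positive integer $k$ such that the following holds.  Let $(Z,\Delta)$ be a projective klt pair of dimension $r$ with coefficients in $I$ and with $\kappa(K_{Z}+\Delta) \geq 0$.  If $\Delta$ is big on the generic fiber of the Iitaka fibration of $K_{Z}+\Delta$, then the map defined by $|k(K_{Z}+\Delta)|$ is birational to this fibration.
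\end{theorem}

We only need the case where $\Delta$ is big and $I$ has one element.  Note that $k$ may be replaced by any positive multiple.

\section{Dominant families of curves}

\subsection{Counting parameters}

We count the image curves and their parametrizations separately.

\begin{proposition} \label{prop:dimension}
Let $S \times B \to Z$ be a dominant family on a smooth projective variety.  Factor a general member as $s = \iota \circ h$, where $\iota: C \to Z$ is the normalization of $s(B)$ and $h: B \to C$ has degree $k$.  Set $\nu = \deg \iota^{*}T_{Z} - \deg T_{C}$.  Then $\nu \geq 0$ and
\begin{equation*}
\dim S \leq \deg s^{*}T_{Z} + \dim Z + 2g - (k-1)\nu.
\end{equation*}
\end{proposition}

\begin{proof}
Write $s=s_{t}$ and let $\mathcal{N}$ be the quotient of $\iota^{*}T_{Z}$ by the saturation of $T_{C}$.  It is a vector bundle of rank $\dim Z-1$ and degree at most $\nu$.  Let $\rho: S \to \Hilb(Z)$ send a map to its image, as in Section \ref{sect:hilb}.

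A vector $v \in T_{t}S$ gives a section of $s^{*}T_{Z}$ and thus of $h^{*}\mathcal{N}$.  The latter is the pullback of the rational section of $\mathcal{N}$ defined by $d\rho_{t}(v)$, so this rational section has no poles.  Hence the image of $d\rho_{t}$ embeds in $H^{0}(C,\mathcal{N})$.  These sections span a general fiber of $\mathcal{N}$ since the family is dominant.  Lemma \ref{lemm:ggg} now gives $\nu \geq 0$ and
\begin{equation*}
\dim \rho(S) \leq h^{0}(C,\mathcal{N}) \leq \nu + \dim Z - 1.
\end{equation*}

The fiber of $\rho$ through $t$ consists of distinct maps $\iota \circ h'$ where $h': B \to C$ has degree $k$.  The tangent space to $\Mor(B,C)$ at $h'$ is $H^{0}(B,h'^{*}T_{C})$, and $k\deg T_{C} \geq 2-2g$ by Riemann--Hurwitz.  So the dimension of this fiber is at most
\begin{equation*}
\max\{0,\, k \deg T_{C}+1\} \leq k\deg T_{C} + 2g+1 = \deg s^{*}T_{Z} - k\nu + 2g+1.
\end{equation*}
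Adding the two estimates proves the claim.
\end{proof}

\subsection{Counting zeros}

\begin{proof}[Proof of Theorem \ref{theo:key}]
Let $\Delta$ be $\frac{1}{2b}$ times a general member of $|2bP|$.  Then $\Delta$ is big, and $(Z,\Delta)$ is klt by Bertini's theorem.  Applying Theorem \ref{theo:hx} in each dimension up to $r$, we find a multiple $m=m(r,b)$ of $2b$ such that $D=m(K_{Z}+P)$ defines the Iitaka fibration.  We may thus take $\phi$ to be the map given by $|D|$.

For general $t$ the curve $s_{t}(B)$ is not contained in the base locus of $|D|$; in particular $c \geq 0$.  Choose distinct points $p_{1},\ldots,p_{2mc+1} \in B$ whose images under $s_{t}$ avoid the base locus.  Let $S_{t}$ be an irreducible component through $t$ of
\begin{equation*}
\{ u \in S \mid s_{u}(p_{i})=s_{t}(p_{i}) \text{ for all } i \}.
\end{equation*}
This set is a fiber of a morphism $S \to Z^{2mc+1}$, so $S_{t}$ has codimension at most $r(2mc+1)$.  For $u \in S_{t}$ and $\sigma,\tau \in H^{0}(Z,D)$ consider
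\begin{equation*}
s_{t}^{*}\sigma \otimes s_{u}^{*}\tau - s_{t}^{*}\tau \otimes s_{u}^{*}\sigma \in H^{0}(B, s_{t}^{*}\OO(D) \otimes s_{u}^{*}\OO(D)).
\end{equation*}
This section vanishes at all $2mc+1$ points $p_{i}$, while the line bundle has degree at most $2mc$.  So it is zero for all $\sigma$ and $\tau$, which says that $\phi \circ s_{u} = \phi \circ s_{t}$.
\end{proof}

\section{Classifying non-free curves} \label{sect:main}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By \cite[Theorem 1.1]{Kol93} there is a positive integer $b$ depending only on $n$ such that $|-bK_{X}|$ is basepoint free.  With $m=m(n,b)$ as in Theorem \ref{theo:key}, set
\begin{equation*}
c=(n+2)g, \qquad \Gamma = n(2mc+1), \qquad \xi = \Gamma+6c.
\end{equation*}
Let $d \geq \xi$ be the degree of the maps in $M$ and let $S$ be the smooth locus of $M_{red}$, so that $S \times B$ is open in $\mathcal{U}^{\nu}$.  By \eqref{eq:lower} we have $\dim S > \Gamma$.

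We say that a smooth projective variety $Z$ with a morphism to $X$ \emph{carries} $M$ if, after shrinking $S$, the evaluation map factors through a dominant morphism $S \times B \to Z$.  The lifted maps then form a dominant family on $Z$.  Comparing \eqref{eq:lower} with Proposition \ref{prop:dimension}, a general lifted map $s$ satisfies
\begin{equation} \label{eq:basic}
\deg s^{*}(K_{Z}+L) + (k-1)\nu \leq c + \dim Z - n, \qquad \text{where } (k-1)\nu \geq 0.
\end{equation}

\textbf{Step 1: Fujita invariants.}  Suppose $Z$ carries $M$ and $Z \to X$ is generically finite onto its image.  Then $\dim Z \leq n$, the divisor $L$ is big on $Z$, and $\deg s^{*}(K_{Z}+L) \leq c$.  If $K_{Z}+L$ were big, its Iitaka fibration would be birational.  The subvariety $S_{t}$ in Theorem \ref{theo:key} would then be a point, contradicting $\dim S > \Gamma$.  Thus $a(Z,L) \geq 1$.  If $Z \to X$ is dominant, then $K_{Z}+L$ is the class of the ramification divisor, so it is effective and $a(Z,L)=1$.  Taking $Z$ to be a resolution of $Y$ proves (1) and the first claim of (2).

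\textbf{Step 2: the fibration.}  In case (2), replace $Y$ by a smooth model on which the Iitaka fibration $\phi: Y \to T$ of $K_{Y}+L$ is a morphism.  By Step 1 its fibers have positive dimension, so (a) and (b) are \eqref{eq:fibers}.  Write $s'_{t}: B \to Y$ for the lifted maps.  By Theorem \ref{theo:key}, a general $t$ lies on a subvariety $S_{t}$ of codimension at most $\Gamma$ along which $\phi \circ s'_{u} = \phi \circ s'_{t}$.  For $u \in S_{t}$ the map $(\mathrm{id},s'_{u})$ is therefore a section of the fiber product $B \times_{T} Y \to B$ formed using $\phi \circ s'_{t}$.  Every section lies in the main component $W$.  So $S_{t}$ parametrizes deformations of $(\mathrm{id},s'_{t}): B \to W$, proving (c).

\textbf{Step 3: multiple covers.}  In case (3), apply \eqref{eq:basic} to $Z=X$.  It reads $(k-1)\nu \leq c$, where now $k \geq 2$.  By the definition of $\nu$ we have $d = k(\nu+2-2g(C))$.  If $\nu \geq 1$ then
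\begin{equation*}
d \leq 3k\nu \leq 6(k-1)\nu \leq 6c < \xi,
\end{equation*}
a contradiction.  So $\nu=0$, and since $d>0$ the curve $C$ is rational of anticanonical degree $2$.

Consider an irreducible component of the locus of rational curves in $\Hilb(X)$ which contains the curves $s_{t}(B)$.  Its members cover a dense subset of $X$, so the general one is free and the component has the expected dimension $n-1$ (\cite[II.1.7 and II.3.11]{Kol96}).  The curves $s_{t}(B)$ already sweep out $X$, so they are dense in this component.  Let $N$ be a dense open subset of it which meets no other component, and let $\mathcal{V} \to X$ be a smooth projective model of the universal family over $N$.  Then $\mathcal{V}$ has dimension $n$ and carries $M$.  Hence $\mathcal{V} \to X$ is dominant and generically finite, and $a(\mathcal{V},L)=1$ by Step 1.
\end{proof}

\begin{example} \label{exam:nodal}
Let $X$ be a del Pezzo surface of degree $2$.  The nodal rational curves in $|-K_{X}| \cong \mathbb{P}^{2}$ form a one-dimensional family, and the normalization $\iota$ of such a curve satisfies $\iota^{*}T_{X} \cong \OO(2) \oplus \OO$.  As we vary $\iota$ and a map $h: B \to \mathbb{P}^{1}$ of large degree, the maps $s=\iota \circ h$ depend on $h^{0}(h^{*}\OO(2))+1 = h^{0}(s^{*}T_{X})$ parameters.  They therefore fill out a component of $\Mor(B,X)$, which is non-free when $g \geq 1$.  The corresponding locus $N$ is a curve in $|-K_{X}|$, so it is not open in $\Hilb(X)$.
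\end{example}

\section{Constructing non-constant fibrations}

This section is not needed for Theorem \ref{theo:main}.  To prove Theorem \ref{theo:nonconstant} we run the same argument on a larger variety carrying $M$.  The following lemma lets us bring the resulting fibration down to $Y$.

\begin{lemma} \label{lemm:rigid}
Let $\psi: Z \to T'$ and $q: Z \to Y$ be surjective morphisms of projective varieties with $Z$ and $Y$ smooth.  Suppose a general fiber $F$ of $\psi$ is connected, is mapped birationally onto its image by $q$, and satisfies $h^{0}(F,K_{F}-q^{*}K_{Y}) \leq 1$.  Let $\rho: T' \dashrightarrow \Hilb(Y)$ be the map sending $\psi(F)$ to $q(F)$.  Then the image of $\rho$ has dimension $e=\dim Y - \dim F$.
\end{lemma}

\begin{proof}
Let $V$ be the tangent space to $T'$ at $\psi(F)$.  For general $x \in F$, lifting vectors to $T_{x}Z$ and applying $dq$ gives a surjection
\begin{equation*}
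\lambda_{x}: V \to T_{q(x)}Y/dq(T_{x}F)
\end{equation*}
onto a space of dimension $e$.  By Section \ref{sect:hilb} the kernel of $d\rho$ is the intersection of the kernels of the $\lambda_{x}$.  So it suffices to show that $\ker \lambda_{x}$ is independent of $x$.

On all of $F$ we have a homomorphism
\begin{equation*}
{\textstyle\bigwedge^{e}} V \otimes \det T_{F} \to q^{*}\det T_{Y}|_{F}, \qquad (v_{1} \wedge \cdots \wedge v_{e}) \otimes w \mapsto dq(\widetilde{v}_{1} \wedge \cdots \wedge \widetilde{v}_{e} \wedge w),
\end{equation*}
which does not depend on the lifts $\widetilde{v}_{i}$.  It is an element of $\bigwedge^{e}V^{*} \otimes H^{0}(F,K_{F}-q^{*}K_{Y})$ whose value at a general $x$ is $\bigwedge^{e}\lambda_{x}$.  Since the second factor has dimension at most $1$, the line in $\bigwedge^{e}V^{*}$ determined by $\bigwedge^{e}\lambda_{x}$ is independent of $x$.  This line is the Pl\"ucker point of $\ker \lambda_{x}$.
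\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:nonconstant}]
We keep the notation of Section \ref{sect:main} and replace $Y$ by a resolution.  By the definition of the Stein factorization, $\mathbb{C}(Y)$ is algebraically closed in $\mathbb{C}(S \times B)$.

\textbf{Step 1: a larger variety.}  Fix distinct points $p_{1},\ldots,p_{2g} \in B$.  Set $R=X^{2g} \times B$ and define
\begin{equation*}
\alpha: S \times B \to R, \qquad (t,p) \mapsto (s_{t}(p_{1}),\ldots,s_{t}(p_{2g}),p).
\end{equation*}
Let $Z$ be a resolution of the closure of the image of $S \times B \to R \times Y$, with projections $\pi: Z \to R$ and $q: Z \to Y$.  Then $Z$ carries $M$.  We claim that
\begin{equation} \label{eq:small}
\dim Z < \dim \pi(Z) + n.
\end{equation}
Otherwise $(\alpha,ev): S \times B \to \pi(Z) \times X$ is dominant, so at a general point $(t,p)$ the kernel of $d\alpha$ surjects onto $T_{s_{t}(p)}X$.  This kernel consists of sections of $s_{t}^{*}T_{X}(-\sum p_{i})$, so the sections of this bundle span its general fiber.  Twisting by $\sum p_{i}-p'$, Lemma \ref{lemm:ggg} gives $H^{1}(s_{t}^{*}T_{X}(-p'))=0$ for every $p' \in B$.  Then $s_{t}$ is free, contrary to assumption.  This proves \eqref{eq:small}, and in particular $\dim Z \leq r := (2g+1)n$.

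\textbf{Step 2: its Iitaka fibration.}  Choose a very ample divisor $H$ on $X^{2g}$ such that every $\Omega^{j}_{X^{2g}}(H)$ is globally generated, and a divisor of degree $2g+2$ on $B$.  Let $A$ be the sum of their pullbacks to $R$, so that $A$ is very ample and every $\Omega_{R}^{j}(A)$ is globally generated.  We also write $A$ for $\pi^{*}A$.  At a general point of $Z$ the space $q^{*}\Omega_{Y}$ injects into $\Omega_{Z}$, and together with $\pi^{*}\Omega_{R}$ it spans $\Omega_{Z}$.  Thus the wedge product
\begin{equation*}
q^{*}\omega_{Y} \otimes \pi^{*}\Omega_{R}^{\dim Z-n} \to \omega_{Z}
\end{equation*}
is non-zero, and so $K_{Z}-q^{*}K_{Y}+A$ is effective.  Since $K_{Y}+L$ is effective, so is $K_{Z}+L+A$.

Set $P=L+2A$.  Then $P$ is big on $Z$, the series $|bP|$ is basepoint free, and $K_{Z}+P$ is effective.  By \eqref{eq:basic} the degree of $K_{Z}+P$ on the lifted curves is at most $c'=c+2gn+4g+4$.  Increase both $\xi$ and $\Gamma$ by $r(2m(r,b)c'+1)$; we still have $\dim S > \Gamma$.  After blowing up $Z$, the Iitaka fibration $\psi: Z \to T'$ of $K_{Z}+P$ is a morphism.  By Theorem \ref{theo:key}, the induced map $B \to T'$ does not vary along a subvariety $S_{t}$ of codimension at most $\Gamma$ through a general $t$.  As before, a general fiber $F$ of $\psi$ must then have positive dimension.

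We have $\kappa(F,K_{F}+P)=0$ and $K_{F}+P-A$ is effective on $F$.  Hence $\kappa(F,A)=0$, which means that $\pi(F)$ is a point.  It follows that $q|_{F}$ is birational onto its image, that $\dim F<n$ by \eqref{eq:small}, and that $P|_{F} \sim L|_{F}$.  By \eqref{eq:fibers} we obtain $\kappa(F,K_{F}+L)=0$ and $a(F,L)=1$.

\textbf{Step 3: descent to $Y$.}  Since $q(F)$ is not contained in the ramification divisor of $Y \to X$, we have $h^{0}(F,K_{F}-q^{*}K_{Y}) \leq h^{0}(F,K_{F}+L) \leq 1$.  By Lemma \ref{lemm:rigid}, the closure $T$ of the image of $\rho: T' \dashrightarrow \Hilb(Y)$ has dimension $n-\dim F \geq 1$.  Let $Y' \subset T \times Y$ be the component of the universal family dominating $T$.  It has dimension $n$ and is dominated by $Z$ via $(\rho \circ \psi,q)$.  So we have
\begin{equation*}
\mathbb{C}(Y) \subset \mathbb{C}(Y') \subset \mathbb{C}(S \times B),
\end{equation*}
where the first extension is finite and therefore trivial.  Thus $Y' \to T$ defines a rational map $\phi: Y \dashrightarrow T$ with $\phi \circ q = \rho \circ \psi$.  Its general fibers are the varieties $q(F)$, which gives (a) and (b).  Finally $\phi \circ s'_{u} = \phi \circ s'_{t}$ for $u \in S_{t}$, and (c) follows as in Step 2 of the proof of Theorem \ref{theo:main}.
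\end{proof}

\end{document}
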